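\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\makeatletter
\let\c@equation\c@subsection
\makeatother
\renewcommand{\theequation}{\thesubsection}

\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Space}{\mathsf{S}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Kt}{{\tilde{\mathsf{K}}}}
\newcommand{\coAlgKt}{{\mathsf{coAlg}_{\Kt}}}
\newcommand{\Loopt}{\tilde{\Omega}}
\newcommand{\CC}{\mathfrak{C}}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\Hombold}{\mathbf{Hom}}
\DeclareMathOperator{\hombold}{\mathbf{hom}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
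\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sing}{Sing}

\title[Iterated suspension and \v{C}ech nerves]{Iterated suspension spaces and \v{C}ech nerves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Blomquist and Harper that $r$-fold
suspension is an equivalence between the homotopy theory of $1$-connected
spaces and that of $(1+r)$-connected coalgebras over the homotopical
suspension-loop comonad. The higher Blakers-Massey theorems, and the cubical
estimates built on them, are replaced by an induction on \v{C}ech nerves and
a comparison of two towers. All that is needed from Freudenthal's theorem is
that the suspension map of a $1$-connected space is $3$-connected.
Bousfield's completion theorem for $1$-connected spaces is a consequence of
the argument, not an input to it.
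\end{abstract}

\maketitle

\section{Introduction}

Spaces are simplicial sets, $\Space_*$ is the category of pointed spaces, and
$r\geq 1$ is a fixed integer. A map is \emph{$k$-connected} if its homotopy
fibers are $(k-1)$-connected.

\subsection{The Freudenthal map and its iterates}

Let $F=\Sing|-|$ be the fibrant replacement monad on $\Space_*$, with unit
$\iota$ and multiplication $\mu$, and put
\[
  \Sigma^r=S^r\wedge-,\qquad \Loopt^r=\Omega^rF,\qquad
  T=\Loopt^r\Sigma^r,\qquad \Kt=\Sigma^r\Loopt^r .
\]
The Freudenthal map $\eta\colon X\to TX$ is the adjoint of
$\iota\colon\Sigma^rX\to F\Sigma^rX$. Its iterates form a cosimplicial space
$T^{\bullet+1}X$, whose homotopy limit is the $\Loopt^r\Sigma^r$-completion of
$X$. This cosimplicial space depends only on $\Sigma^rX$ and the coaction
$\Sigma^r\eta\colon\Sigma^rX\to\Kt\Sigma^rX$. Indeed, it is the case
$Y=\Sigma^rX$ of the cobar construction
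\[
\xymatrix{
  \CC(Y):\quad \Loopt^rY\ar@<0.5ex>[r]\ar@<-0.5ex>[r] &
  T\Loopt^rY\ar@<1ex>[r]\ar[r]\ar@<-1ex>[r] &
  T^2\Loopt^rY\ \cdots
}
\]
which is defined for every $\Kt$-coalgebra $Y$; see Section
\ref{sec:coalgebras}.

\subsection{The main result}

Lawson conjectured that the homotopy limit of $\CC(Y)$ desuspends $Y$.
Blomquist-Harper \cite{BH} (see also \cite{BH2}) proved this in the following
form. Our aim is to give a simpler proof.

\begin{thm}
\label{thm:main}
For pointed spaces $X$ and $\Kt$-coalgebras $Y$ there is a derived adjunction
\begin{align}
\label{eq:adjunction}
  \Map_{\coAlgKt}(\Sigma^rX,Y)\simeq\Map_{\Space_*}(X,\holim_\Delta\CC(Y)).
\end{align}
It restricts to an equivalence between the homotopy theories of $1$-connected
spaces and $(1+r)$-connected $\Kt$-coalgebras, in the following sense.
\begin{itemize}
\item[(a)] For every $(1+r)$-connected $\Kt$-coalgebra $Y$, the space
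$\holim_\Delta\CC(Y)$ is $1$-connected and the derived counit
$\Sigma^r\holim_\Delta\CC(Y)\to Y$ is a weak equivalence.
\item[(b)] For every $1$-connected pointed space $X'$, the derived unit
$X'\to\holim_\Delta\CC(\Sigma^rX')$, which is the
$\Loopt^r\Sigma^r$-completion map, is a weak equivalence. Consequently, for
every pointed space $X$, suspension induces a weak equivalence
\[
  \Map^h_{\Space_*}(X,X')\simeq\Map_{\coAlgKt}(\Sigma^rX,\Sigma^rX'),
\]
where the left side is the realized homotopy function complex.
\end{itemize}
\end{thm}

\subsection{Strategy of proof and related work}

The proof in \cite{BH} analyzes each finite stage of the totalization tower of
$\CC(Y)$ as a cubical diagram. It uses Goodwillie's higher Blakers-Massey
theorem and its dual \cite{Goodwillie} to prove a higher Freudenthal theorem,
modeled on Dundas \cite{Dundas}. It then compares coface cubes with
codegeneracy cubes, and uses both Blakers-Massey theorems again to move
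$\Sigma^r$ past each stage. For (b) it appeals to Bousfield \cite{Bousfield}.

We use none of these results. Instead we make two observations. First, if a
functor commutes with realizations and has highly connected \emph{values},
then it raises the connectivity of \emph{maps}; one sees this by applying it to
a \v{C}ech nerve (Proposition \ref{prop:cech}). This controls the tower of
functors obtained by repeatedly taking the fiber of $\eta$. Second, by means of
that tower, any connectivity estimate for the counit implies a better one. So
the counit is a weak equivalence, and no finite stage of the totalization has
to be examined. Accordingly, we do not reprove the auxiliary cubical and
finite-stage estimates of \cite{BH}.

Several ingredients have precedents. The tower is the analog for $T$ of the one
introduced by Bousfield-Kan \cite{BK_ss} for homology. Its terms are the total
fibers of the coface cubes in \cite{BH}, where their connectivity is obtained
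by the cubical method. Commuting realizations past iterated fibers is a
familiar technique; see Mauer-Oats \cite{MauerOats}. Compatibility with
realizations is also central to the study of completion maps in
Bachmann-Engelmann-Mattis \cite{BEM}. Our tower comparison resembles the
deduction of Whitehead theorems from a completion tower in Harper-Hess
\cite{HarperHess}. What we contribute is the \v{C}ech nerve induction, together
with the use of that comparison to identify the counit.

Desuspension by cobar constructions goes back to Hopkins \cite{Hopkins} and
Klein-Schw\"anzl-Vogt \cite{KSV}. Fuentes-Keuthan \cite{FK} obtains their
theorem on cogroups from the Goodwillie towers of $\infty$-categories of Heuts
\cite{Heuts}, who also treats the comonadicity of $\Sigma^\infty$. In a
different direction, Hess-K\k{e}dziorek \cite{HK} show that strict
$\Sigma^r\Omega^r$-coalgebras in simplicial sets are isomorphic to suspensions,
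and study the derived unit and counit for a left-induced model structure on
them; Flynn-Connolly, Moreno-Fern\'andez, and Wierstra \cite{FMW} recognize
strict topological coalgebras as suspensions. Our argument does not use this
point-set rigidity, and so it also applies to coalgebras that are only homotopy
coherent (Remark \ref{rem:coherent}).

\subsection{Organization of the paper}

Section \ref{sec:outline} reduces Theorem \ref{thm:main} to two statements,
which are proved in Section \ref{sec:analysis}. These two sections contain the
whole argument. Section \ref{sec:simplicial} states the classical facts that we
use, and Section \ref{sec:coalgebras} recalls the definitions behind Theorem
\ref{thm:main} and checks the formal adjunction \eqref{eq:adjunction}.

\section{Outline of the argument}
\label{sec:outline}

In this section we state the two intermediate results and deduce the main
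theorem. We write $\Tot$ for restricted totalization, our model for
$\holim_\Delta$. It comes with a projection $\pr\colon\Tot Z\to Z^0$ and, for
each simplicial functor $G$, a comparison map
$\alpha_G\colon G\Tot Z\to\Tot GZ$. Homotopy fibers are formed with path
spaces; see Section \ref{sec:simplicial}.

\begin{defn}
Define simplicial functors $G_n\colon\Space_*\to\Space_*$ by
\[
  G_0X=FX,\qquad
  G_{n+1}X=\hofib\bigl(G_n\eta\colon G_nX\to G_nTX\bigr).
\]
They take fibrant values, preserve weak equivalences, and form a tower of
fibrations $G_0X\leftarrow G_1X\leftarrow\cdots$.
\end{defn}

The next two theorems are proved in Section \ref{sec:analysis}, the second by
means of the first.

\begin{thm}
\label{thm:tower}
Let $n\geq 0$ and $k\geq 1$.
\begin{itemize}
\item[(a)] If $X$ is $1$-connected, then $G_nX$ is $(n+1)$-connected. In
particular, $\lim_nG_nX$ is contractible.
\item[(b)] If $f$ is a $k$-connected map of $1$-connected spaces, then $G_nf$
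is $(k+n)$-connected.
\end{itemize}
\end{thm}

\begin{thm}
\label{thm:commute}
Let $Z$ be a cosimplicial pointed space with each $Z^n$ fibrant and
$1$-connected. If $TZ$ has a split coaugmentation, then $\Tot Z$ is
$1$-connected and $\alpha_T\colon T\Tot Z\to\Tot TZ$ is a weak equivalence.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The adjunction is Proposition \ref{prop:adjunction}. For (a), put $Z=\CC(Y)$
and $X=\Tot Z$. Each $Z^n=T^n\Loopt^rY$ is fibrant and $1$-connected. By
\eqref{eq:shift}, $TZ$ is what remains of $Z$ after discarding $Z^0$ and all
the maps $d^0$ and $s^0$. Hence $d^1\colon Z^0\to TZ^0$ is a coaugmentation of
$TZ$, split by the discarded maps $s^0$. By Theorem \ref{thm:commute}, $X$ is
$1$-connected and the first map in
\begin{align}
\label{eq:looped_counit}
  \Omega^rF\Sigma^rX=TX\xrightarrow{\ \alpha_T\ }\Tot TZ
  \xrightarrow{\ s^0\circ\pr\ }Z^0=\Omega^rFY
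\end{align}
is a weak equivalence. So is the second, being left inverse to the weak
equivalence $Z^0\to\Tot TZ$ of Proposition \ref{prop:split}.

The map underlying the derived counit is the adjoint
$c\colon\Sigma^rX\to FY$ of $\pr\colon X\to Z^0$. Let
$\bar c=\mu\circ Fc\colon F\Sigma^rX\to FY$. The composite
\eqref{eq:looped_counit} is $s^0\circ T(\pr)$, which equals $\Omega^r\bar c$ by
the definition of $s^0$. Since $F\Sigma^rX$ and $FY$ are fibrant and
$(1+r)$-connected, $\bar c$ is a weak equivalence. Therefore so is
$c=\bar c\circ\iota$.

For (b), apply (a) to $Y=\Sigma^rX'$. The derived unit $u\colon X'\to\Tot\CC(Y)$
satisfies $\pr\circ u=\eta$, so $c\circ\Sigma^ru=\iota$. Thus $\Sigma^ru$ is a
weak equivalence. It follows that $u$ is a homology isomorphism of
$1$-connected spaces, and hence a weak equivalence. So $\Tot\CC(Y)$ is a fibrant
replacement of $X'$, and the statement about mapping spaces follows from
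Proposition \ref{prop:adjunction}.
\end{proof}

\section{Homotopical analysis}
\label{sec:analysis}

Here we prove Theorems \ref{thm:tower} and \ref{thm:commute}.

\subsection{\v{C}ech nerves and connectivity}

An augmented simplicial pointed space $U_\bullet\to B$ is a \emph{resolution}
if $\diag U_\bullet\to B$ is a weak equivalence.

\begin{defn}
A functor $G\colon\Space_*\to\Space_*$ is \emph{admissible} if it preserves
weak equivalences, $1$-connected spaces, and those resolutions
$U_\bullet\to B$ in which $B$ and all $U_p$ are $1$-connected.
\end{defn}

Composites of admissible functors are admissible.

\begin{prop}
\label{prop:cech}
Let $n\geq 0$, and let $G$ be an admissible functor that takes $1$-connected
spaces to $(n+1)$-connected spaces. If $f\colon A\to B$ is a $k$-connected map
of $1$-connected spaces, with $k\geq 1$, then $Gf$ is $(k+n)$-connected.
\end{prop}

\begin{proof}
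We use induction on $k$. The case $k=1$ holds because every map of
$(n+1)$-connected spaces is $(n+1)$-connected.

Let $k\geq 2$. We may assume that $f$ is a fibration of fibrant spaces. It is
then surjective, and its fiber $\Phi$ is $(k-1)$-connected. Consider the
\v{C}ech nerve
\[
  U_p=A\times_B\dots\times_BA\qquad\text{($p+1$ factors)}.
\]
This is a resolution of $B$, since for each $q$ the simplicial set
$(U_\bullet)_q$ is the nerve of an equivalence relation on $A_q$ with quotient
$B_q$. The diagonal $A\to U_p$ is a section of a projection $U_p\to A$, which
is a fibration with fiber $\Phi^p$. So $U_p$ is $1$-connected and $A\to U_p$ is
$(k-1)$-connected.

By induction, the split injection $GA\to GU_p$ is $(k+n-1)$-connected. For
$p=0$ it is the identity. Therefore, in the spectral sequence
\[
  E^1_{p,q}=H_q(GU_p,GA)\ \Longrightarrow\ H_{p+q}(\diag GU_\bullet,GA)
\]
of Proposition \ref{prop:diagonal}(a), a nonzero term has $p\geq 1$ and
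$q\geq k+n$. The abutment thus vanishes in degrees $\leq k+n$. Now $Gf$ is the
composite $GA\to\diag GU_\bullet\to GB$, and the second map is a weak
equivalence because $G$ is admissible. These spaces are $1$-connected, so $Gf$
is $(k+n)$-connected by the relative Hurewicz theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tower}]
The functor $F$ is admissible since $\iota$ is a natural weak equivalence, and
$\Sigma^r$ commutes with $\diag$. So $F\Sigma^r$ takes a resolution by
$1$-connected spaces to a resolution by fibrant $(1+r)$-connected spaces.
Applying Proposition \ref{prop:diagonal}(b) $r$ times, with
$\Omega=\hofib(*\to-)$, shows that $T$ is admissible.

We prove by induction on $n$ that $G_n$ is admissible and takes $1$-connected
spaces to $(n+1)$-connected spaces. This holds for $G_0=F$. Assume it for
$G_n$, and let $X$ be $1$-connected. The map $\eta\colon X\to TX$ is
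$3$-connected (Proposition \ref{prop:freudenthal}), so $G_n\eta$ is
$(n+3)$-connected by Proposition \ref{prop:cech}. Its homotopy fiber $G_{n+1}X$
is therefore $(n+2)$-connected. Since $G_n$ and $G_nT$ are admissible,
Proposition \ref{prop:diagonal}(b) shows that $G_{n+1}$ is admissible. This
completes the induction.

Part (b) now follows from Proposition \ref{prop:cech}, and $\lim_nG_nX$ is
contractible by the Milnor sequence (Proposition \ref{prop:milnor}).
\end{proof}

\subsection{Commuting $T$ with totalization}

We will use the following observation twice.

\begin{prop}
\label{prop:layers}
Let $A_n\to B_n$, $n\geq 0$, be maps of fibrant pointed spaces with
$A_{n+1}\cong\hofib(A_n\to B_n)$. If $\lim_nA_n$ is contractible and every
$B_n$ is $k$-connected, then $A_0$ is $k$-connected.
\end{prop}

\begin{proof}
For $i\leq k$, each map $\pi_iA_{n+1}\to\pi_iA_n$ is onto. By the Milnor
sequence, so is the composite
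$\pi_i\lim_nA_n\to\lim_n\pi_iA_n\to\pi_iA_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:commute}]
Write $X=\Tot Z$, $V=\Tot TZ$, and $f=\alpha_T\colon TX\to V$. Let $W\to TZ$ be
a split coaugmentation. Then $W$ is a retract of $TZ^0$, hence $1$-connected.
Every functor preserves split coaugmentations, so $W\to V$ and
$G_nW\to\Tot G_nTZ$ are weak equivalences by Proposition \ref{prop:split}.
Consequently
\begin{align}
\label{eq:absolute}
  \text{$V$ is $1$-connected, and }
  \alpha_{G_n}\colon G_nV\xrightarrow{\ \simeq\ }\Tot G_nTZ
  \text{ for all $n$.}
\end{align}

We first show that $X$ is $1$-connected. Since $\Tot$ commutes with homotopy
fibers and limits,
\[
  \Tot G_{n+1}Z\cong\hofib(\Tot G_nZ\to\Tot G_nTZ),
\]
and $\lim_n\Tot G_nZ\cong\Tot\lim_nG_nZ$ is contractible by Theorem
\ref{thm:tower}(a). Each $\Tot G_nTZ\simeq G_nV$ is $1$-connected. By
Proposition \ref{prop:layers}, so is $\Tot G_0Z\simeq X$.

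Next we compare this tower with the tower of $X$. Let $P_n$ and $Q_n$ be the
homotopy fibers of the left and right vertical maps in the commutative square
\[
\xymatrix{
  G_nX\ar[r]\ar[d]_-{\alpha_{G_n}} & G_nTX\ar[d]^-{\alpha_{G_nT}}\\
  \Tot G_nZ\ar[r] & \Tot G_nTZ
}
\]
whose horizontal maps are induced by $\eta$. They have the following
properties.
\begin{itemize}
\item[(i)] $P_{n+1}\cong\hofib(P_n\to Q_n)$, because the induced map of
horizontal homotopy fibers is $\alpha_{G_{n+1}}$.
\item[(ii)] $\lim_nP_n$ is contractible, because $\lim_nG_nX$ and
$\lim_n\Tot G_nZ$ are. This uses that $X$ is $1$-connected.
\item[(iii)] $Q_n\simeq\hofib(G_nf)$, by \eqref{eq:absolute} and the identity
$\alpha_{G_nT}=\alpha_{G_n}\circ G_nf$.
\item[(iv)] $P_0$ is contractible, because $\alpha_F\circ\iota=\Tot(\iota)$ is
a weak equivalence. Hence $P_1\simeq\Omega Q_0\simeq\Omega\hofib(f)$.
\end{itemize}

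The map $f$ is $1$-connected, since its source and target are. Suppose that it
is $k$-connected for some $k\geq 1$. By (iii) and Theorem \ref{thm:tower}(b),
$Q_n$ is $(k+n-1)$-connected, and so it is $k$-connected for every $n\geq 1$.
By (i) and (ii), Proposition \ref{prop:layers} applies to the tower
$P_1\leftarrow P_2\leftarrow\cdots$ and shows that $P_1$ is $k$-connected. By
(iv), the connected space $\hofib(f)$ is $(k+1)$-connected; that is, $f$ is
$(k+2)$-connected. It follows that $f$ is $k$-connected for all $k$.
\end{proof}

\begin{rem}
\label{rem:coherent}
The splitting was used only to obtain \eqref{eq:absolute}. That statement also
holds if $TZ$ is split in the $\infty$-category of pointed spaces, since the
limit of a split cosimplicial object is a retract of its zeroth term and is
preserved by every functor \cite[\S4.7.2]{Lurie}. Regard $\Sigma^r$ as a left
adjoint from the $\infty$-category of $1$-connected pointed spaces to that of
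$(1+r)$-connected pointed spaces. Both it and its right adjoint $\Omega^r$ are
conservative. So the proof above shows that $\Sigma^r$-split cosimplicial
objects have limits, and that $\Sigma^r$ preserves them. A conservative left
adjoint with this property is comonadic, by the Barr-Beck-Lurie theorem
\cite[4.7.3.5]{Lurie}. This gives the $\infty$-categorical form of Theorem
\ref{thm:main}.
\end{rem}

\section{Background on simplicial and cosimplicial spaces}
\label{sec:simplicial}

This section fixes our models and states the classical results quoted above.

\subsection{Homotopy fibers and diagonals}

We write $\Hombold(X,X')$ for the simplicial set of pointed maps, and
$\hombold_*(X,X')$ for the same object pointed by the constant map. Thus
$\Omega^r=\hombold_*(S^r,-)$, where
$S^r=(\Delta[1]/\partial\Delta[1])^{\wedge r}$. For a map of fibrant pointed
spaces we set
\[
  \hofib(A\to B)=A\times_B\hombold_*(\Delta[1],B),
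\]
where $\Delta[1]$ is pointed at one vertex and paths are evaluated at the
other. The projection to $A$ is a fibration. This construction commutes with
limits, and the two iterated homotopy fibers of a commutative square are
isomorphic. The adjunction $(\Sigma^r,\Omega^r)$ and the monad $F$ are
simplicial. Hence so are $T$, $\eta$, and the $G_n$.

\begin{prop}[Freudenthal]
\label{prop:freudenthal}
If $X$ is $1$-connected, then $\eta\colon X\to TX$ is a $3$-connected map of
$1$-connected spaces.
\end{prop}

\begin{proof}
For $j\geq 0$ the space $\Sigma^jX$ is $(j+1)$-connected. By the classical
suspension theorem, $\pi_{i+j}\Sigma^jX\to\pi_{i+j+1}\Sigma^{j+1}X$ is bijective
for $i\leq j+2$ and surjective for $i=j+3$. Compose these maps for
$0\leq j<r$.
\end{proof}

For part (a) below, see \cite[IV.1, IV.2]{GJ}. Part (b) is the
Bousfield-Friedlander theorem \cite[B.4]{BF} for degreewise connected spaces,
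where its hypotheses hold automatically; see also \cite[IV.4]{GJ}.

\begin{prop}
\label{prop:diagonal}
The diagonal of bisimplicial sets has the following properties.
\begin{itemize}
\item[(a)] It takes degreewise weak equivalences, in either direction, to weak
equivalences. For an inclusion $U'_\bullet\subset U_\bullet$ of simplicial
spaces there is a first quadrant spectral sequence
$E^1_{p,q}=H_q(U_p,U'_p)\Rightarrow H_{p+q}(\diag U_\bullet,\diag U'_\bullet)$.
\item[(b)] If $A_\bullet\to B_\bullet$ is a map of simplicial pointed spaces
with all $A_p$ and $B_p$ fibrant and connected, then
\[
  \diag\hofib(A_\bullet\to B_\bullet)\to\diag A_\bullet\to\diag B_\bullet
\]
is a homotopy fiber sequence. In particular, if $A_\bullet\to B_\bullet$ is a
map of resolutions over a map $A\to B$ of fibrant spaces, then
$\hofib(A_\bullet\to B_\bullet)$ is a resolution of $\hofib(A\to B)$.
\end{itemize}
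\end{prop}

\begin{prop}[Milnor sequence {\cite[IX.3.1]{BK}}]
\label{prop:milnor}
For a tower of fibrations $A_0\leftarrow A_1\leftarrow\cdots$ of fibrant
pointed spaces and $i\geq 0$, there is a short exact sequence (of pointed sets
if $i=0$)
\[
  *\to{\lim_n}^1\pi_{i+1}A_n\to\pi_i\lim_nA_n\to\lim_n\pi_iA_n\to *.
\]
\end{prop}

\subsection{Restricted totalization}

For a cosimplicial space $Z$, let $\Tot Z$ be the space of maps
$\Delta[-]\to Z$ that commute with the cofaces. It is denoted
$\Tot^{\mathsf{res}}Z$ in \cite{BH}. This functor commutes with limits and
cotensors, and hence with $\hofib$. On objectwise fibrant diagrams it takes
fibrant values, preserves weak equivalences, and is a model for
$\holim_\Delta$; see \cite[\S1]{AC}.

A pointed map $X\to\Tot Z$ is the same as a map $\Delta[-]\to\Hombold(X,Z)$
commuting with the cofaces. Given a simplicial functor $G$, take the identity
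of $X=\Tot Z$ and compose with $G\colon\Hombold(X,Z)\to\Hombold(GX,GZ)$. This
defines $\alpha_G\colon G\Tot Z\to\Tot GZ$. By construction, $\alpha_G$ is
natural for simplicial transformations of $G$, is compatible with the maps
induced by coaugmentations, and satisfies
\[
  \pr\circ\alpha_G=G(\pr),\qquad\alpha_{GH}=\alpha_G\circ G(\alpha_H).
\]

A coaugmentation $d^0\colon W=Z^{-1}\to Z^0$ of $Z$ is \emph{split} if there
are maps $s^{-1}\colon Z^n\to Z^{n-1}$, $n\geq 0$, such that
\[
  s^{-1}d^0=\id,\qquad s^{-1}d^{i+1}=d^is^{-1},\qquad
  s^{-1}s^i=s^{i-1}s^{-1}\qquad(i\geq 0).
\]
The following is the usual extra codegeneracy lemma; see \cite[3.16]{DD} or
\cite[\S4.7.2]{Lurie}.

\begin{prop}
\label{prop:split}
If $Z$ is objectwise fibrant and $W\to Z$ is a split coaugmentation, then the
induced map $W\to\Tot Z$ is a weak equivalence.
\end{prop}

\section{Background on $\Kt$-coalgebras and the derived adjunction}
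\label{sec:coalgebras}

The definitions in this section are those of \cite{BH}, which builds on
Arone-Ching \cite{AC} and Blumberg-Riehl \cite{BR}. Let $\varepsilon$ be the
counit of the comonad $\K=\Sigma^r\Omega^r$, and let $e\colon F\Kt\to F$ be the
composite
\[
  F\K F\xrightarrow{\ F\varepsilon F\ }FF\xrightarrow{\ \mu\ }F.
\]
For $g\colon A\to FB$ write $\bar g=\mu\circ Fg\colon FA\to FB$, so that
$\bar g\circ\iota=g$.

\begin{defn}
A \emph{$\Kt$-coalgebra} is a pointed space $Y$ with a map
$m\colon Y\to\Kt Y$ such that
$\Kt m\circ m=\Sigma^r\eta_{\Loopt^rY}\circ m$ and $e\circ Fm=\id$. Its
\emph{cobar construction} is the cosimplicial space with
$\CC(Y)^n=\Omega^rF\Kt^nY=T^n\Loopt^rY$ and the following structure maps. In
every degree $d^0=\eta$ and $s^0=\Omega^re$. On $\CC(Y)^0$ we have
$d^1=\Loopt^rm$. The remaining maps are given by
\begin{align}
\label{eq:shift}
  d^{i+1}=T(d^i),\qquad s^{i+1}=T(s^i).
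\end{align}
\end{defn}

For $Y=\Sigma^rX$ with $m=\Sigma^r\eta$, this gives $T^{\bullet+1}X$, which is
coaugmented by $\eta$.

\begin{defn}
Let $Y',Y$ be $\Kt$-coalgebras. Apart from $d^0$, each coface and codegeneracy
of $\CC(Y)$ is defined as $\Omega^r$ of a map between the spaces $F\Kt^nY$.
Postcomposition with these maps, together with
$d^0(g)=\iota\circ\K\bar g\circ m$, makes $\Hombold(Y',F\Kt^\bullet Y)$ a
cosimplicial space. Set
\begin{align*}
  \Hombold_{\coAlgKt}(Y',Y)&=\Tot\Hombold(Y',F\Kt^\bullet Y),\\
  \Map_{\coAlgKt}(Y',Y)&=\Tot|\Hombold(Y',F\Kt^\bullet Y)|,
\end{align*}
the latter formed in topological spaces, and set $\Map_{\Space_*}=|\Hombold|$.
A \emph{derived coalgebra map} $Y'\to Y$ is a vertex of
$\Hombold_{\coAlgKt}(Y',Y)$. It is a \emph{weak equivalence} if its
\emph{underlying map}, the degree zero component $Y'\to FY$, is one.
\end{defn}

Suspension acts on mapping spaces through the coaugmentation
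$h\mapsto\iota\circ\Sigma^rh$ from $\Hombold(X,X')$ to
$\Hombold(\Sigma^rX,F\Kt^\bullet\Sigma^rX')$. The \emph{derived unit}
$u\colon X'\to\Tot\CC(\Sigma^rX')$ is induced by the coaugmentation $\eta$; it
is by definition the $\Loopt^r\Sigma^r$-completion map.

\begin{prop}
\label{prop:adjunction}
There is a natural isomorphism
\[
  \Hombold_{\coAlgKt}(\Sigma^rX,Y)\cong\Hombold(X,\Tot\CC(Y)),
\]
which gives \eqref{eq:adjunction} on realization. For $Y=\Sigma^rX'$, it
identifies the action of $\Sigma^r$ on $\Hombold(X,X')$ with postcomposition by
$u$.
\end{prop}

\begin{proof}
Taking adjoints, $g\mapsto g^\flat$, gives isomorphisms
\[
  \Hombold(\Sigma^rX,F\Kt^nY)\cong\Hombold(X,\CC(Y)^n).
\]
By naturality they commute with all cofaces and codegeneracies other than
$d^0$. They also commute with $d^0$, since
\[
  d^0(g)=\iota\circ\Sigma^r(\Omega^r\bar g\circ\eta)=\iota\circ\Sigma^rg^\flat
\]
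has adjoint $\eta\circ g^\flat$. Applying $\Tot$ gives the isomorphism. For any
objectwise fibrant $Z$, the map $|\Tot Z|\to\Tot|Z|$ is a weak equivalence,
because its adjoint is $\Tot Z\to\Tot FZ$; this gives \eqref{eq:adjunction}.
The last assertion holds because $\iota\circ\Sigma^rh$ has adjoint
$\eta\circ h$.
\end{proof}

\begin{defn}
The \emph{derived counit} is the derived coalgebra map
$\Sigma^r\Tot\CC(Y)\to Y$ that corresponds under Proposition
\ref{prop:adjunction} to the identity of $\Tot\CC(Y)$. Its underlying map is
therefore $c=\varepsilon\circ\Sigma^r(\pr)$, the adjoint of
$\pr\colon\Tot\CC(Y)\to\Omega^rFY$.
\end{defn}

\end{document}
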